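\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\data}{\mathit{data}}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\ds}{\,\mathrm{d}s}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of H\"older regularity]{A short proof of H\"older
regularity for degenerate parabolic double-phase equations}
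\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim, Moring and S\"arki\"o on the
local H\"older continuity of bounded solutions to degenerate parabolic
double-phase equations. It uses one energy estimate and one De Giorgi
iteration, and it needs neither phase analysis nor propagation of measure
information in time. We also show that their quantitative estimate
requires a correction near the initial time, and we prove it in corrected
form.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about equations modeled on
$$
\pa_t u-\dv\left(|\na u|^{p-2}\na u+a(x,t)|\na u|^{q-2}\na u\right)=0,
$$
where the coefficient $a\ge0$ belongs to $C^{\alpha,\frac\alpha2}$ and is
allowed to vanish. We treat the general equation
\begin{equation}\label{eq:pde}
\pa_t u-\dv\mA(x,t,u,\na u)=0\quad\text{in}\quad\Om_T
\end{equation}
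under the structure conditions of Section~\ref{sec:prelim}, with exponents
\begin{equation}\label{eq:range}
2\le p<q\le p+\alpha .
\end{equation}

The bound $q\le p+\alpha$ comes from the theory of bounded minimizers of
elliptic double-phase functionals \cite{BCM,CM}. Continuity in the
parabolic setting was studied in \cite{BS,SV}. H\"older continuity in the
range \eqref{eq:range} is due to Kim, Moring and S\"arki\"o \cite{KMS},
and Sen and Siltakoski \cite{SS} adapted their argument to a larger class
of coefficients.

The proof in \cite{KMS} follows DiBenedetto's method for the $p$-Laplace
equation \cite{DB86,DB}. It combines a Caccioppoli inequality, a
logarithmic estimate, two alternatives and several De Giorgi iterations,
and it distinguishes a $p$-phase from a $q$-phase along the way. For the
$p$-Laplace equation there are later proofs that replace the alternatives
by expansion of positivity \cite{GSV,DGV} or dispense with the logarithmic
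estimate \cite{L1}. Orlicz growth is treated in \cite{HL}, again by two
alternatives in the degenerate case. All of these proofs contain a step
that carries measure information forward in time. The proof below has no
such step.

To state the result, let
$\Gamma=(\Om\times\{0\})\cup(\pa\Om\times[0,T))$ and write
$\|\cdot\|_\infty$ for the norm of $L^\infty(\Om_T)$. For a compact set
$K\subset\Om_T$ we put, as in \cite{KMS},
$$
\dist_q(K,\Gamma)=\inf_{\substack{(x,t)\in K\\ (y,s)\in\Gamma}}
\Bigl\{|x-y|+(1+\|a\|_\infty)^{\frac1q}\|u\|_\infty^{\frac{q-2}{q}}
|t-s|^{\frac1q}\Bigr\}.
$$
We also need the intrinsic distance from $K$ to the initial time,
$$
\varrho_K=\inf_{(x,t)\in K}
\max\Bigl\{t^{\frac1p},\bigl(a(x,t)\,t\bigr)^{\frac1q}\Bigr\}>0 .
$$

\begin{theorem}\label{thm}
Assume \eqref{eq:range}, \eqref{eq:structure} and \eqref{eq:a}, and let
$u\not\equiv0$ be a bounded weak solution to \eqref{eq:pde}. Then $u$ has
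a locally H\"older continuous representative in $\Om_T$. There are $c>0$
and $\beta\in(0,1)$, determined by $n,p,q,\alpha,C_0,C_1,[a]_\alpha$ and
$\|u\|_\infty$, such that
\begin{equation}\label{eq:main}
|u(x_1,t_1)-u(x_2,t_2)|\le c\left(
\frac{|x_1-x_2|+(1+\|a\|_\infty)^{\frac1q}\|u\|_\infty^{\frac{q-2}{q}}
|t_1-t_2|^{\frac1q}}{\min\{1,\dist_q(K,\Gamma),\varrho_K\}}\right)^{\beta}
\end{equation}
whenever $K\subset\Om_T$ is compact and $(x_1,t_1),(x_2,t_2)\in K$.
\end{theorem}

This is \cite[Theorem 1.1]{KMS} with one change: the entry $\varrho_K$ is
absent there. (We refer throughout to the arXiv version of \cite{KMS}.)
The change cannot be avoided.

\begin{remark}\label{rem:example}
\emph{Without $\varrho_K$, estimate \eqref{eq:main} is false for all
exponents in \eqref{eq:range}.} Take $a\equiv0$, $\mA=|\na u|^{p-2}\na u$
and $\Om_T=B_2\times(0,1]$. Let $U(x,t)=e^{-t}\cos(x\cdot e_1)$ if $p=2$.
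If $p>2$, let $U(x,t)$ be the Barenblatt solution evaluated at $(x,t+1)$.
For $\lambda\ge1$ the functions $u_\lambda(x,t)=U(\lambda x,\lambda^pt)$
are weak solutions with the same data, since $\|u_\lambda\|_\infty=U(0,0)$.
Let $K$ consist of the points $(0,\lambda^{-p})$ and
$(e_1/\lambda,\lambda^{-p})$. The left side of \eqref{eq:main} is
$U(0,1)-U(e_1,1)>0$, independently of $\lambda$. For large $\lambda$,
$\dist_q(K,\Gamma)$ is a fixed multiple of $\lambda^{-p/q}$. Without
$\varrho_K$ the right side would therefore be $O(\lambda^{-(1-p/q)\beta})$,
which tends to zero. The same example shows that $t^{1/p}$ in $\varrho_K$
cannot be replaced by a smaller power of $t$.
\end{remark}

The correction matters only near $t=0$. Put
$\varrho=\min\{1,\dist_q(K,\Gamma)\}$. If $t\ge\varrho^p$ on $K$, then
$\varrho_K\ge\varrho$, and \eqref{eq:main} is exactly the estimate of
\cite{KMS}, with the same dependence of the constants. This includes the
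case where $B_\varrho(x)\times(t-\varrho^2,t)\subset\Om_T$ for all
$(x,t)\in K$. Such an inclusion is a standing assumption in
\cite[Section 4]{KMS}, but it is omitted in the last step there. For an
arbitrary $K\subset\{t\ge t_*\}$, the estimate of \cite{KMS} follows from
\eqref{eq:main} with $c$ multiplied by $\min\{1,t_*\}^{-\beta/p}$.

We now describe the proof. After rescaling, we have a nonnegative solution
that is large on half of a short cylinder. Let $m(s)$ be the measure of the
set where it is large at time $s$. The isoperimetric inequality shows that
the set where the solution is nearly zero has small measure, but only with
respect to the weight $m(s)$. Instead of removing this weight, we compare
the solution with a cone whose height $\psi(s)$ grows from $0$ to $1$ at a
rate proportional to $m(s)$. The energy estimate for this comparison has
two error terms. One is small because the cylinder is short. The other
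carries the factor $\psi'$, which is precisely the weight that we control.
A single iteration then shows that the solution stays above a slightly
lower cone.

The choice of $\psi$ is the one ingredient that we have not found in the
literature. Intrinsic scaling and the dyadic measure estimate are those of
DiBenedetto and De Giorgi, see \cite{DB}, and the iteration on a fixed
domain is in the manner of Stampacchia \cite{St}. The time scale
\eqref{eq:theta} appears in \cite{HL,KMS}, and the comparison
\eqref{eq:freeze} is standard, see for instance \cite{SV}. Truncation by a
Lipschitz barrier in place of a cutoff function is used by Caffarelli, Chan
and Vasseur \cite{CCV}. Levels given by a time integral are used in
\cite{KW,L2} to absorb nonlocal tails.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definition of solution}
Throughout, $\Om\subset\RR^n$ is open, $n\ge2$ and $\Om_T=\Om\times(0,T]$.
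The Carath\'eodory field $\mA:\Om_T\times\RR\times\RR^n\to\RR^n$ satisfies
\begin{equation}\label{eq:structure}
\begin{split}
|\mA(z,v,\xi)|&\le C_1\bigl(|\xi|^{p-1}+a(z)|\xi|^{q-1}\bigr),\\
\mA(z,v,\xi)\cdot\xi&\ge C_0\bigl(|\xi|^{p}+a(z)|\xi|^{q}\bigr)
\end{split}
\end{equation}
for a.e.\ $z$ and all $v,\xi$, where $0<C_0\le C_1$. The coefficient $a$ is
nonnegative and bounded, and for some $\alpha\in(0,1]$ we have
\begin{equation}\label{eq:a}
|a(x,t)-a(y,s)|\le[a]_\alpha\bigl(|x-y|^\alpha+|t-s|^{\frac\alpha2}\bigr)
\quad\text{in}\quad\Om_T .
\end{equation}

\begin{definition}
We call $u\in C(0,T;L^2(\Om))\cap L^q(0,T;W^{1,q}(\Om))$ a weak solution to
\eqref{eq:pde} if
$$
\iint_{\Om_T}\bigl(-u\,\pa_t\varphi+\mA(x,t,u,\na u)\cdot\na\varphi\bigr)
\,\mathrm{d}x\,\mathrm{d}t=0
\quad\text{for all}\quad\varphi\in C_0^\infty(\Om_T).
$$
\end{definition}

The word $\data$ stands for the parameters listed in Theorem~\ref{thm}, and
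$c$ denotes constants that depend only on them. Suprema, infima and
oscillations are essential ones.

Let $M=2\|u\|_\infty$. Then $u/M$ solves \eqref{eq:pde} with the field
$M^{-1}\mA(z,Mv,M\xi)$. This field satisfies \eqref{eq:structure} with the
same $a$, and with new constants depending only on $p,q,C_0,C_1$ and $M$.
Until the proof of Theorem~\ref{thm} we therefore assume that
\begin{equation}\label{eq:normal}
\osc_{\Om_T}u\le1 .
\end{equation}

We write $H(z,\sigma)=\sigma^p+a(z)\sigma^q$. Given $z_0=(x_0,t_0)\in\Om_T$,
we let $a_0=a(z_0)$ and define the intrinsic time scale
\begin{equation}\label{eq:theta}
\Theta(k,r)=\frac{k^2}{H(z_0,k/r)}
=\frac{r^2}{(k/r)^{p-2}+a_0(k/r)^{q-2}},\qquad k,r>0 .
\end{equation}
Since $p\ge2$, the quotient $\Theta(k,r)/r^2$ is a nonincreasing function
of $k/r$, and it is at most $1$ when $k\ge r$. The reference cylinders are
$$
Q=B_2\times(-1,0)\quad\text{and}\quad Q'=B_1\times(-1,0).
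$$

\subsection{Auxiliary results}
We use three classical facts. The first is the parabolic Sobolev inequality
\cite[Chapter I, Proposition 3.1]{DB}.

\begin{lemma}\label{lem:sobolev}
If $f\in L^\infty(-1,0;L^2(B_2))\cap L^2(-1,0;W^{1,2}_0(B_2))$, then
$$
\iint_Q|f|^{2+\frac4n}\dy\ds\le c(n)
\Bigl(\sup_{-1<s<0}\int_{B_2}f^2\dy\Bigr)^{\frac2n}\iint_Q|\na f|^2\dy\ds .
$$
\end{lemma}

The second is De Giorgi's isoperimetric inequality. It follows from the
Poincar\'e inequality
$\int_{B_1}\int_{B_1}|g(x)-g(y)|\,\mathrm{d}x\dy\le c(n)\int_{B_1}|\na g|\dy$
applied to $g=\min\{\max\{w,\frac12\},1\}$.

\begin{lemma}\label{lem:iso}
If $w\in W^{1,1}(B_1)$, then
$$
|B_1\cap\{w\ge1\}|\,|B_1\cap\{w\le\tfrac12\}|
\le c(n)\int_{B_1\cap\{\frac12<w<1\}}|\na w|\dy .
$$
\end{lemma}

The third is fast geometric convergence, which is proved by induction.

\begin{lemma}\label{lem:fgc}
Let $C>0$, $B>1$ and $Y_i\ge0$. If $Y_{i+1}\le CB^iY_i^{1+1/n}$ for all
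$i\ge0$ and $CY_0^{1/n}\le B^{-n}$, then $Y_i\le B^{-ni}Y_0$ for all
$i\ge0$.
\end{lemma}

\section{Energy bound}

The following lemma is the only place where we use the equation,
the H\"older continuity of $a$, and the bound $q\le p+\alpha$.

\begin{lemma}\label{lem:energy}
Let $0<r\le1$, $0<\tau\le r^2$ and
$B_{2r}(x_0)\times[t_0-\tau,t_0]\subset\Om_T$. Suppose that, for some
$\mu\in\RR$ and some choice of sign,
$$
v(y,s)=\pm\bigl(u(x_0+ry,t_0+\tau s)-\mu\bigr)\ge0\quad\text{in}\quad Q .
$$
Let $0<k\le1$, let $b:[-1,0]\to(-\infty,2]$ be Lipschitz and nondecreasing,
and set
$$
w=\frac vk,\qquad f(y,s)=\bigl(b(s)-|y|-w(y,s)\bigr)_+,\qquad
A=Q\cap\{f>0\},\qquad\gamma=\frac{\tau}{\Theta(k,r)} .
$$
Then $f\in L^q(-1,0;W^{1,q}_0(B_2))$ and, with $c=c(\data)$,
\begin{align*}
&\sup_{-1<s<0}\int_{B_2}f^2\dy
+\gamma\iint_A\bigl(|\na w|^2+|\na f|^2\bigr)\dy\ds\\
&\qquad\le c\Bigl(\gamma|A|+\iint_A b'f\dy\ds+\int_{B_2}f(y,-1)^2\dy\Bigr).
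\end{align*}
\end{lemma}

\begin{proof}
Write $z=(x_0+ry,t_0+\tau s)$. The function $w$ solves $\pa_sw=\dv G$ in
$Q$, where
$$
G(y,s)=\pm\frac{\tau}{kr}\,\mA\bigl(z,u(z),\na u(z)\bigr)
\in L^{\frac{q}{q-1}}(Q).
$$
Since $0\le f\le2-|y|$, the function $f$ has zero lateral boundary values.
Testing with $f$ gives, for $-1<s_1<s_2<0$,
\begin{equation}\label{eq:identity}
\frac12\int_{B_2}f^2\dy\,\Big|_{s_1}^{s_2}
=\int_{s_1}^{s_2}\!\!\int_{B_2}\bigl(b'f+G\cdot\na f\bigr)\dy\ds .
\end{equation}
To justify this, mollify in time. Then $\pa_sw_h=\dv G_h$ and $w_h\ge0$, so
\eqref{eq:identity} holds for $G_h$ and $f_h=(b-|y|-w_h)_+$. As $h\to0$, we
have $G_h\to G$ in $L^{q/(q-1)}$ and $f_h\to f$ in both
$L^q(s_1,s_2;W^{1,q}(B_2))$ and $C([s_1,s_2];L^2(B_2))$.

Put $\sigma=|\na w|$, so that $|\na u(z)|=\sigma k/r$. On $A$ we have
$\na f=-y/|y|-\na w$, and \eqref{eq:structure} yields
\begin{align*}
G\cdot\na f&\le|G|-G\cdot\na w\\
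&\le\frac{\tau}{k^2}\Bigl[\Bigl(\frac kr\Bigr)^p
\bigl(C_1\sigma^{p-1}-C_0\sigma^p\bigr)
+a(z)\Bigl(\frac kr\Bigr)^q\bigl(C_1\sigma^{q-1}-C_0\sigma^q\bigr)\Bigr]\\
&\le\frac{\tau}{k^2}\,H(z,k/r)\Bigl(c-\frac{C_0}{2}\sigma^2\Bigr).
\end{align*}
For the last step, note that if $\sigma\ge2C_1/C_0\ge2$, then both
expressions in $\sigma$ in the second line are at most
$-\frac{C_0}{2}\sigma^2$, because $p,q\ge2$. For smaller $\sigma$ they are
bounded.

Next, \eqref{eq:a} gives $|a(z)-a_0|\le3[a]_\alpha r^\alpha$, and
$r^\alpha(k/r)^{q-p}\le r^{p+\alpha-q}\le1$. Hence
$|H(z,k/r)-H(z_0,k/r)|\le3[a]_\alpha(k/r)^p$, and so
\begin{equation}\label{eq:freeze}
\frac1L\le\frac{H(z,k/r)}{H(z_0,k/r)}\le L,\qquad L=1+3[a]_\alpha .
\end{equation}
As $\gamma=\tau H(z_0,k/r)/k^2$, we conclude that
$$
G\cdot\na f\le\gamma\Bigl(cL-\frac{C_0}{2L}|\na w|^2\Bigr)
\quad\text{a.e.\ in}\quad A,
$$
while $\na f=0$ a.e.\ outside $A$. Insert this in \eqref{eq:identity} and
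let $s_1\to-1$. The claim follows since $s_2$ is arbitrary and
$|\na f|^2\le2+2|\na w|^2$.
\end{proof}

\section{Reduction of oscillation}

Let $\delta\in(0,1)$ be a parameter, to be fixed in
Lemma~\ref{lem:pointwise}. Until then, all constants $c$ are independent of
$\delta$. Set
$$
N=\lceil\delta^{-2n-5}\rceil\quad\text{and}\quad\eps=2^{-N-1}.
$$
We consider $z_0\in\Om_T$ and numbers $\omega,r,\tau$ such that
\begin{equation}\label{eq:setting}
\begin{gathered}
0<\omega\le1,\qquad0<r\le\eps\omega,\qquad\tau=\delta\,\Theta(\eps\omega,r),
\qquad\tau<t_0,\\
\mQ=B_{2r}(x_0)\times(t_0-\tau,t_0]\subset\Om_T,\qquad\osc_{\mQ}u\le\omega .
\end{gathered}
\end{equation}
In particular $\tau\le r^2$. The functions $u-\inf_{\mQ}u$ and
$\omega-(u-\inf_{\mQ}u)$ are nonnegative in $\mQ$ and add up to $\omega$.
Thus one of them is at least $\omega/2$ on at least half of
$B_r(x_0)\times(t_0-\tau,t_0)$. Let $v$ be this function, rescaled to $Q$
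as in Lemma~\ref{lem:energy}. Then $0\le v\le\omega$, and
$$
m(s)=|B_1\cap\{v(\cdot,s)\ge\omega/2\}|
\quad\text{satisfies}\quad
m_0:=\int_{-1}^0m(s)\ds\ge\tfrac12|B_1| .
$$
We define the height of the barrier by
$$
\psi(s)=\frac1{m_0}\int_{-1}^sm(s')\ds' .
$$
It is Lipschitz, and
\begin{equation}\label{eq:psi}
\psi(-1)=0,\qquad\psi(0)=1,\qquad
0\le\psi'\le\frac{2m}{|B_1|}\le2\quad\text{a.e.}
\end{equation}

\subsection{Measure estimate}
We first show that the set where $v$ is nearly zero is small with respect
to the weight $\psi'$.

\begin{lemma}\label{lem:measure}
We have
$$
\iint_{Q'\cap\{v<\eps\omega\}}\psi'\dy\ds\le c\,\delta^{n+2}.
$$
\end{lemma}

\begin{proof}
The sets $Q'\cap\{k/2<v<k\}$ with $k=2^{-j}\omega$, $j=1,\dots,N$, are
disjoint. Hence one of them, say $S$, has measure at most $|B_1|/N$. Apply
Lemma~\ref{lem:energy} with the corresponding $k$ and with $b\equiv2$. Here
$f\le2$ and $S\subset A$. Also $\gamma\ge\delta$, because $k\ge\eps\omega$.
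Therefore $w=v/k$ satisfies
$$
\iint_S|\na w|^2\dy\ds\le c\Bigl(1+\frac1\gamma\Bigr)\le\frac c\delta .
$$
Since $2\eps\omega\le k\le\omega/2$, we have $w\ge1$ where $v\ge\omega/2$,
and $w\le\frac12$ where $v<\eps\omega$. We use Lemma~\ref{lem:iso} on each
time slice and integrate in time to get
$$
\int_{-1}^0m(s)\,|B_1\cap\{v(\cdot,s)<\eps\omega\}|\ds
\le c\iint_S|\na w|\dy\ds
\le c\Bigl(\frac{|S|}{\delta}\Bigr)^{\frac12}\le\frac{c}{\sqrt{\delta N}} .
$$
Now use \eqref{eq:psi} and $\delta N\ge\delta^{-2n-4}$.
\end{proof}

\subsection{Pointwise estimate}
The weighted bound is all that the iteration needs.

\begin{lemma}\label{lem:pointwise}
There is $\delta=\delta(\data)\in(0,1)$ such that \eqref{eq:setting} implies
$$
v\ge\frac{\eps\omega}{4}\quad\text{a.e.\ in}\quad
B_{1/4}\times(-\tfrac18,0).
$$
\end{lemma}

\begin{proof}
Let $w=v/(\eps\omega)$. For $i\ge0$ put
$$
l_i=\tfrac14(1-2^{-i}),\qquad f_i=\bigl(\psi(s)-l_i-|y|-w\bigr)_+,\qquad
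A_i=Q\cap\{f_i>0\}.
$$
By \eqref{eq:psi} we have $f_i\le1$, $f_i(\cdot,-1)=0$ and
$A_i\subset Q'\cap\{v<\eps\omega\}$. Thus \eqref{eq:psi} and
Lemma~\ref{lem:measure} give
\begin{equation}\label{eq:I}
I_i:=\iint_{A_i}\psi'\dy\ds\le\min\bigl\{2|A_i|,\,c\,\delta^{n+2}\bigr\}.
\end{equation}
We apply Lemma~\ref{lem:energy} with $k=\eps\omega$ and $b=\psi-l_i$. Now
$\gamma=\delta$, so
$$
\sup_{-1<s<0}\int_{B_2}f_i^2\dy+\delta\iint_Q|\na f_i|^2\dy\ds
\le c\bigl(\delta|A_i|+I_i\bigr).
$$
By Lemma~\ref{lem:sobolev},
$$
\iint_Qf_i^{2+\frac4n}\dy\ds
\le c\,\delta^{\frac2n}|A_i|^{1+\frac2n}
+\frac c\delta\,I_i^{\frac1n}I_i^{1+\frac1n}
\le c\,\delta^{\frac2n}|A_i|^{1+\frac1n}.
$$
In the last step we used $|A_i|\le|B_1|$ in the first term, and both bounds
of \eqref{eq:I} in the second. On $A_{i+1}$ we have
$f_i\ge l_{i+1}-l_i=2^{-i-3}$. Since $2+\frac4n\le4$, it follows that
$$
|A_{i+1}|\le c_*\delta^{\frac2n}\,16^i\,|A_i|^{1+\frac1n},
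\qquad c_*=c_*(\data).
$$
Fix $\delta\in(0,1)$ with $c_*\delta^{2/n}|B_1|^{1/n}\le16^{-n}$. Then
$|A_i|\to0$ by Lemma~\ref{lem:fgc}, and hence
$$
w\ge\psi(s)-|y|-\tfrac14\quad\text{a.e.\ in}\quad Q .
$$
Finally, $\psi(s)\ge\frac34$ for $s\ge-\frac18$ by \eqref{eq:psi}, so
$w\ge\frac14$ in $B_{1/4}\times(-\frac18,0)$.
\end{proof}

From now on $\delta$, $\eps$ and $\kappa:=1-\eps/4\in(\frac12,1)$ depend
only on the data. Since $v\le\omega$, Lemma~\ref{lem:pointwise} gives the
reduction of oscillation.

\begin{corollary}\label{cor:reduction}
If \eqref{eq:setting} holds, then the oscillation of $u$ over
$B_{r/4}(x_0)\times(t_0-\tau/8,t_0]$ is at most $\kappa\omega$.
\end{corollary}

\subsection{Recursive argument}
It remains to iterate Corollary~\ref{cor:reduction}.

\begin{corollary}\label{cor:recursive}
Let $z_0\in\Om_T$, and let $R>0$ satisfy
\begin{equation}\label{eq:R}
R\le\min\{1,\dist(x_0,\pa\Om)\}\quad\text{and}\quad
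R\le\max\bigl\{t_0^{1/p},(a_0t_0)^{1/q}\bigr\}.
\end{equation}
For $j\ge0$ define
$$
r_j=8^{-j}\eps R,\qquad\tau_j=\delta\,\Theta(\eps\kappa^j,r_j),\qquad
\mQ_j=B_{2r_j}(x_0)\times(t_0-\tau_j,t_0].
$$
Then $\mQ_j\subset\Om_T$, and
$$
\osc_{\mQ_j}u\le\kappa^j,\qquad
\tau_j\ge\frac{\delta\,r_j^q}{1+\|a\|_\infty}.
$$
\end{corollary}

\begin{proof}
We have $\tau_0=\delta\eps^2/(R^{-p}+a_0R^{-q})$. The second condition in
\eqref{eq:R} says that $R^{-p}\ge1/t_0$ or $a_0R^{-q}\ge1/t_0$, so
$\tau_0<t_0$. Also $2r_0<R$, and hence $\mQ_0\subset\Om_T$.

The ratio $\eps\kappa^j/r_j=(8\kappa)^j/R$ is at least $1$ and increases
with $j$. By \eqref{eq:theta} it follows that $\tau_{j+1}\le\tau_j/64$, so
$$
\mQ_{j+1}\subset B_{r_j/4}(x_0)\times(t_0-\tau_j/8,t_0].
$$
If $\osc_{\mQ_j}u\le\kappa^j$, then \eqref{eq:setting} holds with
$\omega=\kappa^j$ and $r=r_j$, and Corollary~\ref{cor:reduction} gives
$\osc_{\mQ_{j+1}}u\le\kappa^{j+1}$. The case $j=0$ is \eqref{eq:normal}.
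The lower bound for $\tau_j$ follows from \eqref{eq:theta} and
$1\le\eps\kappa^j/r_j\le1/r_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $R=\min\{1,\dist_q(K,\Gamma),\varrho_K\}$, computed for the given
solution. Then \eqref{eq:R} holds at every $z_0\in K$. Keeping this value
of $R$, we normalize $u$ as in \eqref{eq:normal}.

By Corollary~\ref{cor:recursive}, the oscillation of $u$ over
$B_\rho(x)\times(t-\rho,t)$ tends to zero as $\rho\to0$, for every
$(x,t)\in\Om_T$. We redefine $u(x,t)$ as the limit of the infima over these
sets. By Lebesgue's differentiation theorem this changes $u$ only on a null
set. The new value at any point of a cylinder $\mQ_j$ lies between
$\inf_{\mQ_j}u$ and $\sup_{\mQ_j}u$.

Let $z_1=(x_1,t_1)$ and $z_2=(x_2,t_2)$ be distinct points of $K$ with
$t_2\le t_1$, and put
$$
D=|x_1-x_2|+(1+\|a\|_\infty)^{\frac1q}|t_1-t_2|^{\frac1q},\qquad
\beta=\frac{\log(1/\kappa)}{\log8}\in(0,1).
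$$
Apply Corollary~\ref{cor:recursive} with $z_0=z_1$. If $D<\delta r_0$,
choose $j\ge0$ with $\delta r_{j+1}\le D<\delta r_j$. The lower bound for
$\tau_j$ shows that $z_2\in\mQ_j$, and thus
$$
|u(z_1)-u(z_2)|\le\kappa^j=8^{-j\beta}
\le\Bigl(\frac{8D}{\delta\eps R}\Bigr)^{\beta}.
$$
If $D\ge\delta r_0$, the right side exceeds $1$, and the same bound follows
from \eqref{eq:normal}. Undoing the normalization and inserting the factor
$\|u\|_\infty^{(q-2)/q}$ in $D$ change the constant only by a factor that
depends on the data. This proves \eqref{eq:main}, and with it the local
H\"older continuity of $u$.
\end{proof}

\end{document}
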